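\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumitem}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\TT}{\mathbf T}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\Qb}{\overline{\Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{Finite Descent on Shimura Varieties}\\[2mm]
\large A counterexample and a Hasse principle}
\author{Claude}
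\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that finite descent does not explain every failure of the Hasse
principle on Shimura varieties. For each number field and each $g\ge2$ we give
a twisted Siegel modular variety of genus $g$ that has no integral point,
although it has an integral adelic point surviving all finite descent. Helm and
Voloch had shown that this does not happen for modular curves over $\Q$.
Patrikis, Voloch and Zarhin had obtained a positive result in higher genus,
assuming standard conjectures and an irreducibility hypothesis. Our example is
unconditional. It comes from a power of an elliptic curve by reversing the sign
of the Weil pairing on two factors.

In the opposite direction, we prove that finite descent is the only obstruction
to the Hasse principle over $\Q$ on the geometrically connected projective
Shimura varieties attached to totally indefinite quaternion algebras, and on
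their Atkin--Lehner twists.
\end{abstract}

\begin{quote}\small
\textit{2020 Mathematics Subject Classification.}
Primary 14G12; Secondary 11G18, 11G10, 11F80.\par
\textit{Keywords.} Hasse principle; finite descent; Shimura varieties;
polarizations; Galois representations.
\end{quote}

\section{Introduction: one question and two answers}

\subsection{The varieties and the theorems}

Let $X$ be a smooth geometrically connected variety over a number field $k$,
with absolute Galois group $G_k$. A family of local points $x_v\in X(k_v)$
\emph{survives finite descent} if every $X$-torsor under a finite $k$-group
scheme has a twist to which all the $x_v$ lift. Equivalently
\cite[Theorem~2.1]{HS}, the map $\pi_1(X)\to G_k$ has a section that agrees at
each $v$ with the section of $x_v$, up to geometric conjugation. Given a model
over $\OO_k[1/N]$, the family is \emph{integral} if $x_v$ is integral at every
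finite $v\nmid N$.

The question considered here is whether, on a Shimura variety, such a family
always guarantees a global point. We fix the elliptic curve
\begin{equation}\label{eq:E}
 E:\ y^2+xy+y=x^3+x^2-8x+6,\qquad
 \Delta=-5^3\,7^2,\qquad j=-7\cdot11^3 .
\end{equation}
Let $\psi$ be the Weil pairing on $\widehat TE=\prod_\ell T_\ell E$. For
$g\ge2$ put
\begin{equation}\label{eq:T}
 \TT=(\widehat TE)^g,\qquad
 \Psi=(-\psi)\oplus(-\psi)\oplus\psi\oplus\cdots\oplus\psi .
\end{equation}
If $35\mid N$, then $\TT/N\TT$ is a finite \'etale group scheme over $\Z[1/N]$.
Let $\XX_N$ be the fine moduli scheme of principally polarized abelian schemes
$A$ with an isomorphism $\TT/N\TT\simeq A[N]$ carrying $\Psi$ to the Weil
pairing. It is a twist of the Siegel modular variety of level $N$. Allowing the
pairings to differ by a unit of $\Z/N\Z$ gives the twisted Shimura variety
$\XX_N^{\rm sim}$ for $\mathrm{GSp}_{2g}$, which has $\XX_N$ as a component.

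\begin{theorem}\label{thm:main}
Let $k$ be a number field, $g\ge2$, and $\Sigma$ a finite set of primes. There
is an integer $N$, divisible by $35$ and by the primes of $\Sigma$, such that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\XX_N$ has an integral adelic point over $k$ surviving finite descent;
\item $\XX_N(\OO_k[1/N])=\emptyset$.
\end{enumerate}
If $g\not\equiv2\pmod4$, one can also arrange that
$\XX_N^{\rm sim}(\OO_k[1/N])=\emptyset$.
\end{theorem}

The second theorem concerns projective varieties. Let $F$ be a totally real
field of degree $d$, and let $B$ be a quaternion division algebra over $F$ that
is split at every real place. Let $G=B^\times/F^\times$, viewed as a group over
$\Q$, and put $G_f=G(\A_f)$. Write $S=\varprojlim S_K$ for the tower of Shimura
varieties of $G$ over $\Q$. Each $S_K$ is projective of dimension $d$.

Suppose that $K$ is normal in a compact open subgroup $\widetilde K\subset G_f$.
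A continuous homomorphism $\xi:G_\Q\to\widetilde K/K$ defines a twist $S_K^\xi$.
Its rational points are the $y\in S_K(\Qb)$ with $\sigma y=y\,\xi(\sigma)$ for
all $\sigma$.

\begin{theorem}\label{thm:quat}
Assume that $K$ acts freely on $S$ and that $S_K$ is geometrically connected.
If $S_K^\xi$ has an adelic point surviving finite descent, then
$S_K^\xi(\Q)\ne\emptyset$.
\end{theorem}

For $F=\Q$ this covers the Shimura curves $X_0^D(M)$ with $D>1$ that have no
elliptic points, together with all their Atkin--Lehner twists. No hypothesis on
Mordell--Weil ranks or Tate--Shafarevich groups is made.

\subsection{Prior work}

Finite descent is insufficient on general varieties, for instance on simply
connected ones that violate the Hasse principle. It is expected to be much
stronger when the fundamental group is large. Stoll \cite{Stoll} conjectured
that it determines the rational points of every curve of genus at least two.
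He proved this when the curve maps nontrivially to an abelian variety with
finite Mordell--Weil and Tate--Shafarevich groups.

On a Shimura variety, a section of the fundamental group gives a Galois
representation. The question then becomes a local--global problem for such
representations. Helm and Voloch \cite{HV} used Serre's modularity conjecture to
prove sufficiency for integral points on twisted modular curves over $\Q$. Baldi
and Grossi \cite{BG} treated Hilbert modular varieties, under modularity
hypotheses over totally real fields.

Patrikis, Voloch and Zarhin \cite{PVZ} studied the moduli space of principally
polarized abelian varieties. They showed that the section conjecture fails for
it when no local conditions are imposed. With local conditions they proved
sufficiency for adelic points whose representation satisfies an irreducibility
hypothesis, assuming the Hodge, Tate, Fontaine--Mazur and semisimplicity
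conjectures. This left the remaining adelic points undecided. To our knowledge,
no counterexample satisfying all the local conditions was known.

\subsection{What is new}

\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2.2em]
\item We show that $(\TT,\Psi)$ is the Tate module of a principally polarized
abelian variety over every completion of $\Q$, and over no number field. Thus
sufficiency does not extend to all adelic points of Siegel modular varieties,
whatever motivic conjectures are assumed.
\item We pass to a finite level and obtain a failure of the Hasse principle
itself, over any prescribed number field.
\item We prove a Hasse principle for every twist of the quaternionic tower $S$
by a Galois representation. This carries the approach of \cite{HV} to
projective Shimura varieties, where only a projective representation is
available.
\end{enumerate}

\subsection{Origins of the steps}

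\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.22\textwidth}
 >{\raggedright\arraybackslash}p{.33\textwidth}
 >{\raggedright\arraybackslash}p{.37\textwidth}@{}}
\toprule
step & imported result & work done here\\
\midrule
descent on $\XX_N$ & congruence subgroup property
 & reduction to the module $\TT$\\
local points & local monodromy of elliptic curves
 & an explicit polarized isogeny at each place\\
no global point & theorems of Faltings and Serre; Hilbert reciprocity
 & a contradiction among Hasse invariants\\
quaternionic tower & modularity over $\Q$; endomorphisms of modular abelian
 varieties & recovery of $B$ and of a rational point\\
\bottomrule
\end{tabular}
\end{center}

\subsection{How the arguments work}

A polarization on an abelian variety isogenous to $E^g$ is a positive definite
quadratic form over $\Q$. The global Galois action remembers this form at every
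finite prime. In \eqref{eq:T} we prescribe the form
$\langle-1,-1,1,\dots,1\rangle$ at those primes, and Hilbert reciprocity
forbids a positive definite form with these completions. In Kudla's terminology
\cite{Kudla}, the collection is \emph{incoherent}.

A decomposition group remembers less. Its action on the Tate module commutes
with a quadratic algebra, so it sees only a hermitian form, and the incoherence
disappears.

Sections~\ref{sec:tower}--\ref{sec:global} carry this out.
Section~\ref{sec:quat} treats the quaternionic tower and is independent of
them. Section~\ref{sec:proofs} deduces the two theorems.

\section{The twisted Siegel tower}\label{sec:tower}

\paragraph{Provenance.}
The reduction in this section is standard. It uses the congruence subgroup
property: for $g\ge2$, every subgroup of finite index in $\mathrm{Sp}_{2g}(\Z)$
contains a principal congruence subgroup $\Gamma(N)$ \cite{BMS}.

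\medskip
Write $X_N$ for the generic fibre of $\XX_N$ over $k$. Over $\C$ it is the
quotient of the Siegel upper half space by $\Gamma(N)$, so it is geometrically
connected. For $N\mid N'$ there is a natural finite \'etale map
$X_{N'}\to X_N$.

Let $Y\to X_N$ be a torsor under a finite $k$-group scheme $H$. By the
congruence subgroup property, its pullback $Y'$ to some $X_{N'}$ becomes
trivial over $\bar k$. Since $X_{N'}$ is geometrically connected, the scheme
$Z=\pi_0(Y')$ is an $H$-torsor over $k$, and $Y'=X_{N'}\times Z$. The twist
$Y^Z$ therefore has a section over $X_{N'}$. In other words, $X_{N'}\to X_N$
factors through $Y^Z$.

A polarized isomorphism $\TT\simeq\widehat TA$ gives compatible points on all
the $X_{N'}$. Hence:

\begin{proposition}\label{prop:descent}
Suppose that for each place $v$ of $k$ we have a principally polarized abelian
variety $A_v/k_v$, and a $G_{k_v}$-isomorphism $\TT\simeq\widehat TA_v$ carrying
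$\Psi$ to the Weil pairing. Then the resulting points of $X_N(k_v)$ survive
finite descent.
\end{proposition}

\section{The local points}\label{sec:local}

\paragraph{Provenance.}
The description of inertia is from Serre \cite[\S5.6]{Serre}. The matrix
\eqref{eq:h} is a two-dimensional relative of Zarhin's quaternion trick. The
construction of the local points is new.

\medskip
Fix a place $v$ of $\Q$. Put $\ell=3$, unless $v=3$, in which case put
$\ell=7$. Thus $\ell\ne v$ and $\ell\equiv3\pmod4$.

\begin{lemma}\label{lem:commutant}
There is a two-dimensional \'etale $\Q_\ell$-subalgebra
$R\subset\End(V_\ell E)$ that commutes with $G_{\Q_v}$.
\end{lemma}

\begin{proof}
It suffices to find a central element of the image of $G_{\Q_v}$ with distinct
eigenvalues. At the real place, take complex conjugation. At a prime
$p\nmid35$, take Frobenius; its polynomial $X^2-a_pX+p$ is separable because
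$4p$ is not a square.

At $p=5,7$ the reduction is potentially good, since $j$ is integral. The image
of inertia is cyclic of order $12/\gcd(12,v_p(\Delta))$. This is $4$ for $p=5$
and $6$ for $p=7$. Frobenius acts on it by the $p$th power, which is trivial
because $5\equiv1\pmod4$ and $7\equiv1\pmod6$. A generator of inertia is
therefore central. It has determinant $1$ and order greater than $2$, so its
eigenvalues are distinct.
\end{proof}

The adjoint involution of $\psi$ restricts to the nontrivial involution
$\alpha\mapsto\bar\alpha$ of $R$. For $\alpha,\beta\in R$, the matrix
\begin{equation}\label{eq:h}
 h(\alpha,\beta)=\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix}
\end{equation}
acts on $(V_\ell E)^2$ and commutes with $G_{\Q_v}$. It multiplies the pairing
$\psi_2=\psi\oplus\psi$ by $\alpha\bar\alpha+\beta\bar\beta$. This expression is
a nondegenerate quadratic form in four variables over $\Q_\ell$, so it
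represents every nonzero element. Choose $h_\ell$ of the form \eqref{eq:h} with
multiplier $-1/\ell$.

For each prime $q\ne\ell$, the unit $-1/\ell$ is a sum $a^2+b^2$ with
$a,b\in\Z_q$. For odd $q$ this holds for all units. For $q=2$ it holds because
$-1/\ell\equiv1\pmod4$. Let
\[
 h_q=\begin{pmatrix}a&b\\-b&a\end{pmatrix}\in\GL_2(\Z_q),
\]
acting on $(T_qE)^2$. The product $h=(h_q)_q$ over all primes commutes with
$G_{\Q_v}$ and satisfies
\begin{equation}\label{eq:mult}
 \ell\,\psi_2(hx,hy)=-\psi_2(x,y).
\end{equation}

The lattice $h\bigl((\widehat TE)^2\bigr)$ is stable under $G_{\Q_v}$, and it
differs from $(\widehat TE)^2$ only at $\ell$. It is therefore the Tate module
of an abelian surface $A'/\Q_v$ equipped with a quasi-isogeny to $E^2$. The
pairing $\ell\psi_2$ belongs to $\ell$ times the product polarization of $E^2$.
By \eqref{eq:mult} it is integral and perfect on this lattice, so it defines a
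principal polarization of $A'$. Moreover, $h$ identifies
$\bigl((\widehat TE)^2,-\psi_2\bigr)$ with the polarized Tate module of $A'$.
Taking $A_v=A'\times E^{g-2}$ gives:

\begin{proposition}\label{prop:local}
For every place $v$ of $\Q$ there is a principally polarized abelian variety
$A_v/\Q_v$, isogenous to $E^g$, whose Tate module with its Weil pairing is
$G_{\Q_v}$-isomorphic to $(\TT,\Psi)$.
\end{proposition}

\section{The global obstruction}\label{sec:global}

\paragraph{Provenance.}
We use Faltings' theorem that
$\Hom_k(A,A')\otimes\Q_\ell=\Hom_{G_k}(V_\ell A,V_\ell A')$, with semisimplicity
of $V_\ell A$ \cite{Faltings}. We also use Serre's theorem that a non-CM
elliptic curve has surjective mod-$\ell$ representation for almost all $\ell$
\cite{Serre}. The reciprocity argument is new.

\medskip
The $j$-invariant in \eqref{eq:E} is not one of the thirteen rational CM
invariants, so $\End_{\Qb}(E)=\Z$. Fix a number field $k$. Let $N_0$ be an even
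integer divisible by every prime $\ell$ for which $E[\ell]$ is not an absolutely
irreducible $G_k$-module.

Suppose that $(A,\lambda)$ is a principally polarized abelian variety over $k$.
Suppose also that for each $\ell\mid N_0$ there is a $G_k$-isomorphism
$\TT_\ell\simeq T_\ell A$ that pulls the Weil pairing back to $a_\ell\Psi$, with
$a_\ell\in\Z_\ell^\times$. Then $A$ is isogenous to $E^g$ over $k$, and
$U=\Hom_k(E,A)\otimes\Q$ has dimension $g$. Define
\[
 b(f,f')=f^\vee\circ\lambda\circ f'\ \in\ \End(E)\otimes\Q=\Q .
\]
This symmetric form is positive definite, because a polarization pulls back to
a polarization under a nonzero map $E\to A$. For every prime $\ell$ we have
\[
 V_\ell A=V_\ell E\otimes U_\ell,\qquad
 U_\ell=U\otimes\Q_\ell=\Hom_{G_k}(V_\ell E,V_\ell A),
\]
and the Weil pairing of $A$ is $\psi\otimes b$. Consequently
\begin{equation}\label{eq:forms}
 U_\ell\simeq a_\ell\langle-1,-1,1,\dots,1\rangle\qquad(\ell\mid N_0).
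\end{equation}

Now let $\ell\nmid N_0$. By Burnside's theorem and Nakayama's lemma,
$\Z_\ell[G_k]$ surjects onto $\End(T_\ell E)$. Hence
$T_\ell A=T_\ell E\otimes\Lambda_\ell$ for a lattice $\Lambda_\ell\subset U_\ell$.
This lattice is unimodular because $\lambda$ is principal. As $\ell$ is odd,
$U_\ell$ has a diagonal form with unit entries.

For a diagonal form with entries $u_i$, write
$c_v=\prod_{i<j}(u_i,u_j)_v$ for the Hasse invariant. Assume first that all the
$a_\ell$ equal $1$. Then
\[
 c_\infty(U)=1,\qquad c_\ell(U)=1\ \ (\ell\text{ odd}),\qquad
 c_2(U)=(-1,-1)_2=-1 .
\]
This contradicts the product formula $\prod_vc_v(U)=1$.

Next allow arbitrary $a_\ell$, and assume $g\not\equiv2\pmod4$. The determinant
of $U$ is positive and has even valuation at every prime, so it is a square. If
$g$ is odd, \eqref{eq:forms} then forces each $a_\ell$ to be a square. If
$4\mid g$, scaling a form of determinant $\delta$ by $a$ multiplies its Hasse
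invariant by
\[
 \bigl(a,\,(-1)^{g(g-1)/2}\delta^{\,g-1}\bigr)_\ell ,
\]
which is $1$ for $\delta=1$. In both cases the Hasse invariants are those
computed above, and the contradiction persists. We have shown:

\begin{proposition}\label{prop:global}
No principally polarized abelian variety $A/k$ admits $G_k$-isomorphisms
$\TT_\ell\simeq T_\ell A$ preserving the pairings for all $\ell\mid N_0$. If
$g\not\equiv2\pmod4$, the same holds for isomorphisms preserving the pairings up
to units.
\end{proposition}

\section{The quaternionic tower}\label{sec:quat}

\paragraph{Provenance.}
Passing through modularity follows Helm and Voloch \cite{HV}. The structure of
non-CM modular abelian varieties is due to Ribet \cite{Ribet}. The recovery of a
rational point of the twisted tower, including the CM case, is new.

\medskip
Fix $\Qb\subset\C$, and let $c\in G_\Q$ be complex conjugation. The letter
$\lambda$ now denotes a finite place of $F$. Put $B_f=B\otimes\A_f$ and
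$\A_{F,f}=F\otimes\A_f$. We use three properties of the canonical model
\cite{Deligne,Milne}.
\begin{enumerate}[label=\textnormal{(S\arabic*)},leftmargin=3em]
\item Over an algebraically closed field of characteristic zero, $S$ classifies
triples $(A,\iota,\eta)$. Here $A$ is an abelian variety of dimension $2d$ up to
isogeny, $\iota$ is an action of $B$, and $\eta:B_f\simeq\widehat VA$ is a
$B$-linear trivialization taken modulo $\A_{F,f}^\times$. The group $G_f$ acts
on the right through $\eta$, with discrete stabilizers $\End_B^0(A)^\times/F^\times$.
\item We have $S(\C)=G(\Q)\backslash\bigl((\C\setminus\R)^d\times G_f\bigr)$, and
complex conjugation sends $[z,h]$ to $[\bar z,h]$.
\item Let $L$ be imaginary quadratic, embed $FL$ in $B$, and put
$T=(FL)^\times/F^\times$. Let $z,\bar z$ be the two $T$-fixed points whose CM
types are induced from $L$. Then $[z,1]$ is algebraic. For a finite id\`ele $s$
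of $L$, the automorphism $\Art(s)$ sends it to $[z,s^{\pm1}]$, and the signs for
$z$ and $\bar z$ are opposite.
\end{enumerate}

Throughout the section, $\rho:G_\Q\to G_f$ is a continuous homomorphism. We
assume that for every place $v$ there is a point $x_v\in S(\Qb_v)$ with
\begin{equation}\label{eq:twisted}
 \sigma x_v=x_v\,\rho(\sigma)\qquad(\sigma\in G_{\Q_v}).
\end{equation}
We shall construct a global point with the same property.

\subsection{The modular form}

Put $\tau(h)=\trd(h)^2/\nrd(h)$. This is a class function on $G$, and
$\tau(h)-1$ is the trace of $h$ on the quaternions of trace zero. Let
$\varphi_p$ be a Frobenius element at $p$.

\begin{lemma}\label{lem:compatible}
Each $\rho_\lambda$ is unramified at almost all primes. For each $p$ there is
$\tau_p\in F$ with $\tau(\rho_\lambda(\varphi_p))=\tau_p$ for all
$\lambda\nmid p$. Finally, $\rho(c)$ is conjugate in $G_f$ to an element
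$j_0\in B^\times$ of trace zero such that $b=j_0^2$ is totally positive.
\end{lemma}

\begin{proof}
Write $x_p=(A,\iota,\eta)$, and descend $(A,\iota)$ to a finite extension of
$\Q_p$. Since the stabilizer of $x_p$ is discrete, the projective Galois
representation of $A$ agrees with $\rho$ on an open subgroup of $G_{\Q_p}$.

The division algebra $B$ has dimension $4d$ over $\Q$. It therefore cannot act
on a nonzero toric character space, which would have dimension at most $2d$.
Hence $A$ has potentially good reduction, and inertia at $p$ has finite image
under $\rho_\lambda$ for $\lambda\nmid p$. The image of $\rho_\lambda$ has a
torsion-free open normal subgroup. The first assertion follows.

By \eqref{eq:twisted} there is a $B$-linear quasi-isogeny from the conjugate
$\varphi_pA$ to $A$. Compose its reduction with the Frobenius isogeny. The
result is a $B$-linear quasi-endomorphism of the reduction of $A$. It acts on
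$V_\lambda A$ by a lift of $\rho_\lambda(\varphi_p)^{\pm1}$ for every
$\lambda\nmid p$. Its characteristic polynomial over $F_\lambda$ has
coefficients in $F$ and is independent of $\lambda$. This proves the second
assertion.

Write $x_\infty=[z,h]$. By (S2) and \eqref{eq:twisted}, some $j_0\in B^\times$
carries $z$ to $\bar z$ and is conjugate to $\rho(c)$. Its reduced norm is
totally negative, so it is not central. Its square is central, so it has trace
zero and $j_0^2=-\nrd(j_0)$.
\end{proof}

Choose a prime $\ell\ge5$ and a place $\lambda_0\mid\ell$ with
$F_{\lambda_0}=\Q_\ell$ at which $B$ splits. Use $\lambda_0$ to regard $F$ as a
subfield of $\Qb\subset\Qb_\ell$. By Tate's theorem, $\rho_{\lambda_0}$ lifts to
a representation $r:G_\Q\to\GL_2(\Qb_\ell)$ unramified at almost all primes
\cite[\S5]{Conrad}. Every $\ell$-adic character of $G_\Q$ is a square up to a
character of finite order. We may thus twist $r$ so that $\det r$ is the
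cyclotomic character times a character of finite order.

On an open subgroup of $G_{\Q_\ell}$, the representation $r$ is a twist of a
two-dimensional summand of the Tate module of $x_\ell$. Comparing determinants
shows that the twisting character has finite order. Hence $r$ is de Rham, with
Hodge--Tate weights $0$ and $1$. It is odd because $\rho(c)$ is nontrivial at
$\lambda_0$.

It is also irreducible. Otherwise its constituents would be finite-order
twists of the trivial and cyclotomic characters. The ratio of the eigenvalues of
$r(\varphi_p)$ would then have absolute value $p^{\pm1}$. But a power of this
ratio is a quotient of two Frobenius eigenvalues of one abelian variety over a
finite field, and so has absolute value $1$.

For $\ell\ge5$, an irreducible, odd, almost everywhere unramified
two-dimensional representation of $G_\Q$ that is de Rham with distinct weights
is modular up to twist. This is \cite[Theorem~1.0.4]{Pan}, which incorporates
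work of Kisin, Emerton, Khare--Wintenberger and others. We obtain a newform $f$
of weight two and character $\epsilon$ such that
\begin{equation}\label{eq:tau}
 \tau_p=\frac{a_p(f)^2}{p\,\epsilon(p)}\qquad\text{for almost all }p .
\end{equation}

Both cases below require a passage from local to adelic conjugacy.

\begin{lemma}\label{lem:adelic}
Let $\rho,\rho'$ be continuous homomorphisms from a compact group to $G_f$ that
are conjugate at every $\lambda$. Suppose that, for almost all $\lambda$, the
reduction of $\rho'_\lambda$ fixes no point of the projective line. Then $\rho$
and $\rho'$ are conjugate in $G_f$.
\end{lemma}

\begin{proof}
For almost all $\lambda$, both images fix the standard vertex of the
Bruhat--Tits tree. By hypothesis the image of $\rho'_\lambda$ fixes no
neighbouring vertex, hence no other vertex. A conjugating element therefore
fixes the standard vertex, and lies in $\PGL_2(\OO_\lambda)$.
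\end{proof}

\subsection{The case without complex multiplication}

Suppose that $f$ is not a CM form. Let $F_0$ be the field generated by the
numbers \eqref{eq:tau}, so that $F_0\subset F$. By \cite{Ribet}, the geometric
endomorphism algebra of the modular abelian variety $A_f$ is central simple over
$F_0$. It has index at most two and is split at the real places.

Take a simple factor of $A_f$ over $\Qb$, squared if the index is one. It has
dimension $2[F_0:\Q]$ and an action of a totally indefinite quaternion algebra
$D_0/F_0$. Extending its coefficients from $F_0$ to $F$ gives an abelian variety
$A$ of dimension $2d$ with an action of $D=D_0\otimes_{F_0}F$, and with
$\End_D^0(A)=F$. Let $k'$ be a number field over which all this is defined.

The Tate module of $A$ gives homomorphisms
$\rho'_\lambda:G_{k'}\to D_\lambda^\times/F_\lambda^\times$. By Faltings' theorem
their adjoint representations are absolutely irreducible on every open subgroup.
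Their reductions are absolutely irreducible for almost all $\lambda$
\cite[Chapter~VI]{FW}.

By \eqref{eq:tau} and Chebotarev's theorem, $\Ad\rho_\lambda$ and
$\Ad\rho'_\lambda$ have equal traces on $G_{k'}$. They are therefore isomorphic
over $F_\lambda$. On an absolutely irreducible three-dimensional orthogonal
representation, an invariant Lie bracket is unique up to a scalar. After
rescaling, the isomorphism thus preserves the brackets on the quaternions of
trace zero. It extends to an algebra isomorphism $B_\lambda\simeq D_\lambda$
carrying $\rho_\lambda$ to $\rho'_\lambda$.

Both algebras are split at the real places, so $B\simeq D$. Hence $A$ defines
points of $S(\Qb)$. By Lemma~\ref{lem:adelic}, one of them, say $x$, satisfies
\begin{equation}\label{eq:open}
 \sigma x=x\rho(\sigma)\qquad\text{for all $\sigma$ in an open subgroup of }G_\Q .
\end{equation}

We claim that $x$ is the only point satisfying \eqref{eq:open}. Let $y$ be
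another, with abelian variety $A'$. On an open subgroup, $V_{\lambda_0}A$ and
$V_{\lambda_0}A'$ give the same projective representation and the same
determinant. They are therefore isomorphic, compatibly with $B$, on a smaller
open subgroup. Faltings' theorem provides a nonzero $B$-linear map $A\to A'$,
which is an isogeny because $B$ is a division algebra. Thus $y=xh$ with
$h\in G_f$.

The stabilizer of $x$ is trivial, so $h$ commutes with $\rho$ on an open
subgroup. Irreducibility of the adjoint representations gives $h=1$, proving
the claim.

For any $\gamma\in G_\Q$, the point $(\gamma x)\rho(\gamma)^{-1}$ also satisfies
\eqref{eq:open}, with a conjugate open subgroup. It must equal $x$. Hence
$\gamma x=x\rho(\gamma)$ for every $\gamma\in G_\Q$.

\subsection{The case with complex multiplication}

Suppose now that $f$ comes from a Hecke character $\chi$ of $L=\Q(\sqrt{-n})$.
Let $\varepsilon_L$ be the quadratic character of $L$, and put
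$\nu=\chi/\chi^c$.

For almost every split prime $\mathfrak p$, the number $\alpha=\nu(\mathfrak p)$
satisfies $\alpha+\alpha^{-1}=\tau_p-2\in F$. Some power of $\alpha$ lies in
$L\setminus\Q$. Hence $F(\alpha)=FL$, and $\alpha$ has norm one over $F$. On
inert primes $\nu$ is trivial.

Identify $T=(FL)^\times/F^\times$ with the norm-one torus by
$t\mapsto t/\bar t$. Then $\nu$ takes values in $T(\Q)$. Its $\lambda$-adic
realizations form a character $\nu_f:G_L\to T(\A_f)$ with
\begin{equation}\label{eq:nu}
 \nu_f(\Art(s))\equiv s^{e}\pmod{T(\Q)},
\end{equation}
for a fixed sign $e=\pm1$.

By \eqref{eq:tau}, the representation $\Ad\rho_\lambda$ has the same traces as
$\varepsilon_L\oplus\Ind\nu_\lambda$. The two constituents are irreducible,
self-dual and distinct. So $\Ad\rho_\lambda$ has no nonzero isotropic stable
subspace, and it is their orthogonal sum.

Let $i_\lambda$ span the $\varepsilon_L$-line. Then $\rho_\lambda(G_L)$ lies in
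$F_\lambda(i_\lambda)^\times/F_\lambda^\times$, and every lift of
$\rho_\lambda(c)$ anticommutes with $i_\lambda$. On $i_\lambda^\perp$, an element
$t$ of this torus acts as multiplication by $t/\bar t$. Compare the algebras
generated by $G_L$ on $i_\lambda^\perp$ and on $\Ind\nu_\lambda$. This gives an
isomorphism $F_\lambda(i_\lambda)\simeq L\otimes F_\lambda$ under which
$\rho_\lambda|_{G_L}=\nu_\lambda$. Rescale $i_\lambda$ to correspond to
$\sqrt{-n}$.

By Lemma~\ref{lem:compatible}, $\rho_\lambda(c)$ has a lift $j_\lambda$ with
$j_\lambda^2=b$. Thus $B_\lambda$ is the quaternion algebra $(-n,b)$ over
$F_\lambda$, for every $\lambda$. Since $b$ is totally positive, the same holds
at the real places. Hence $B$ has generators $i,j$ over $F$ with
\[
 i^2=-n,\qquad j^2=b,\qquad ij=-ji .
\]

Embed $T$ in $G$ by means of $i$. Define $\rho^0:G_\Q\to G_f$ by
$\rho^0|_{G_L}=\nu_f$ and $\rho^0(c)=j$. This is a homomorphism, because $j$ has
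order two in $G$ and inverts $T$. By Skolem--Noether, $\rho_\lambda$ and
$\rho^0_\lambda$ are conjugate for every $\lambda$. For almost all $\lambda$, a
fixed value $\nu(\mathfrak p)\neq1$ has two distinct fixed points modulo
$\lambda$, and $j$ interchanges them. Lemma~\ref{lem:adelic} therefore applies.
After conjugating, and translating the points $x_v$ accordingly, we may assume
$\rho=\rho^0$.

Of the two points in (S3), choose the point $z$ whose sign is $e$, and put
$x=[z,1]$. By (S3) and \eqref{eq:nu}, $\sigma x=x\rho(\sigma)$ for all
$\sigma\in G_L$. The element $j$ interchanges the two $T$-fixed points in each
factor, so $jz=\bar z$. By (S2),
\[
 cx=[\bar z,1]=[z,j^{-1}]=x\rho(c).
\]
The group $G_\Q$ is generated by $G_L$ and $c$. Together with the previous
subsection, this proves:

\begin{proposition}\label{prop:quat}
Let $\rho:G_\Q\to G_f$ be continuous. If \eqref{eq:twisted} has a solution at
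every place, then there is $x\in S(\Qb)$ with $\sigma x=x\rho(\sigma)$ for all
$\sigma\in G_\Q$.
\end{proposition}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $N_0$ as in Section~\ref{sec:global}, divisible also by $35$ and by the
primes of $\Sigma$. We take $N=N_0^m$.

Extend the abelian varieties of Proposition~\ref{prop:local} to the completions
of $k$. They are isogenous to $E^g$, so they have good reduction away from $35$.
They therefore define an integral adelic point of $\XX_N$. By
Proposition~\ref{prop:descent} it survives finite descent. This proves (a) for
every $m$.

Suppose that (b) fails for infinitely many $m$. There are only finitely many
principally polarized abelian varieties of dimension $g$ over $k$ with good
reduction outside $N_0$ \cite[Satz~6]{Faltings}. One of them, $A$, thus admits
pairing-preserving $G_k$-isomorphisms $\TT/N_0^m\TT\simeq A[N_0^m]$ for all $m$.
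These isomorphisms form an inverse system of nonempty finite sets. An element of
the limit contradicts Proposition~\ref{prop:global}. Hence (b) holds for all
large $m$.

The second assertion of Proposition~\ref{prop:global} gives the statement for
$\XX_N^{\rm sim}$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quat}]
Put $X=S_K^\xi$, and let $Z$ be the $\widetilde K/K$-torsor over $\Q$ defined by
$\xi$. Then $X=(S\times Z)/\widetilde K$, and the action is free. The torsor
$S\times Z\to X$ gives a homomorphism $\pi_1(X)\to\widetilde K$. For a suitable
base point, its reduction modulo $K$ is the composite of $\pi_1(X)\to G_\Q$
with $\xi$.

An adelic point surviving finite descent supplies a section of
$\pi_1(X)\to G_\Q$. Composing gives a lift $\rho:G_\Q\to\widetilde K$ of $\xi$.
At each place the section comes from a local point of $X$, and a suitable lift
of that point to $S$ satisfies \eqref{eq:twisted}.
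Proposition~\ref{prop:quat} gives $x\in S(\Qb)$ with $\sigma x=x\rho(\sigma)$
for all $\sigma$. Its image in $S_K$ is a rational point of $X$.
\end{proof}

\section{Concluding perspective}

In the Siegel example the Galois representation does come from an abelian
variety, namely $E^g$. What is missing is a polarization. The reciprocity law
that excludes it runs over the coefficient primes of the Tate module, and no
single decomposition group detects it. In the quaternionic tower, without
complex multiplication, the representation has trivial centralizer and leaves
no such freedom.

Two limits of the results should be stated. Theorem~\ref{thm:main} concerns
integral points, and we do not determine whether a Brauer--Manin obstruction
also explains the example. Theorem~\ref{thm:quat} produces a rational point, but
does not show that the given adelic point is rational; for curves that stronger
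statement is a case of Stoll's conjecture.

A recent preprint \cite{padic} proves the $p$-adic section conjecture. With it
and the real section conjecture, the case $F=\Q$ of Theorem~\ref{thm:quat} says
that these twisted Shimura curves have a rational point exactly when
$\pi_1(X)\to G_\Q$ splits. Nothing above depends on that preprint.

\end{document}
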